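\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\E}{{\bf E}}
\newcommand{\PP}{{\bf P}}
\newcommand{\Var}{{\bf Var}}
\newcommand{\Cov}{{\bf Cov}}
\newcommand{\II}{{\mathbb I}}
\newcommand{\one}{{\bf 1}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\bd}{{\overline\delta}}
\newcommand{\bA}{{\bar A}}
\newtheorem{tm}{Theorem}
\newtheorem{lem}{Lemma}

\title{Assortativity of sparse random intersection graphs\\ under a first moment condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the asymptotics of the assortativity coefficient of an instance of the sparse active random
intersection graph, assuming convergence of the first moment only. The covariance of the degrees of
adjacent vertices is shown to be the difference of a clustering term and a term produced by the large
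attribute sets. We give a necessary and sufficient condition for the second term to be negligible and
describe its limit laws. For a power law with tail index $\gamma>1$ and non-vanishing $n/\binom ms$, the
coefficient is positive with high probability if $\gamma>2$ and negative if $\gamma<2$. For $\gamma=2$ it
has order $n^{-1/2}$ and a random sign.
\end{abstract}

{\bfseries key words:} assortativity, clustering, power law, random intersection graph, stable law

\section{Introduction}

The assortativity coefficient of Newman \cite{N} measures whether the vertices of a network tend to have
neighbours of similar degree. Random intersection graphs \cite{KSS}, \cite{GJ} are a natural setting for
its study. Their vertices are linked through shared attributes, and the resulting cliques make the
degrees of neighbours positively correlated.

Bloznelis, Jaworski and Kurauskas \cite[Theorem 1]{BJK} computed this correlation in the active model.
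They considered the model coefficient $r$, in which edge averages are replaced by expectations, as an
approximation to the coefficient $r(G)$ of a given instance. They found the limit of $r$ under a third
moment condition, and proved that $r=o(1)$ if the second moment converges and the third is infinite.
Kurauskas \cite{K} later showed that $r(G)$ converges in probability for locally convergent graphs whose
third degree moment converges to a finite limit. This covers the active model in which one shared
attribute makes an edge. We refer to \cite{PH} for other degree correlation measures under local
convergence, to \cite{BKL} for an extension of the passive model results of \cite{BJK}, and to \cite{BK}
for the clustering coefficient under infinite variance.

Heavy tails bring in a second mechanism: a simple graph has too few edges between its hubs, and this
makes degrees negatively correlated. Litvak and van der Hofstad \cite{LH} showed that the Pearson
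coefficient of a scale-free graph can register this effect only at a vanishing scale. Van der Hofstad,
van der Hoorn, Litvak and Stegehuis \cite{HHLS} found its negative limit law in the erased configuration
model and in rank-1 random graphs with tail index $1<\gamma<2$. Kaufmann, Schaller, Bl\"asius and Lengler
\cite{KSBL} proved that it is negative in every power law graph with $1<\gamma<4/3$.

In this paper we treat both mechanisms at once. Our main result is an expansion of $r(G)$ for the active
model. It holds for every intersection threshold and needs neither a second moment nor regular variation
of the tail. It gives the size and the sign of $r(G)$ also when $r(G)$ tends to zero, and it identifies
the limit laws in the window where the two mechanisms are comparable. In addition, we extend the formula
of \cite{BJK} for $r$ to the same range of parameters, and we show that for power laws with $\gamma<3$ the
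coefficients $r$ and $r(G)$ have different orders of magnitude.

Let us define the two coefficients. For a graph $G$ on the vertices $v_1,\dots,v_n$ put
$A_{ij}=\II_{\{v_i\sim v_j\}}$, $A_{ii}=0$, and $d_i=\sum_jA_{ij}$. Then
\begin{equation}\label{def}
r(G)=\frac{\sum_{i,j}A_{ij}d_id_j-(\sum_i d_i^2)^2/\sum_i d_i}{\sum_i d_i^3-(\sum_i d_i^2)^2/\sum_i d_i},
\end{equation}
with $r(G)=0$ if this ratio is undefined. The model coefficient $r$ is obtained by replacing each sum in
(\ref{def}) by its expectation. In our model it is the correlation of $d_1$ and $d_2$ given that
$v_1\sim v_2$.

Section 2 describes the model and states the results. The proofs are in Section 3.

\section{Active intersection graph}

Fix an integer $s\ge1$, a set $W$ of $m$ attributes, and a distribution $P$ on $\{0,\dots,m\}$. Let
$X_1,\dots,X_n$ be independent with distribution $P$. Given these sizes, let $D_1,\dots,D_n$ be
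independent uniformly distributed subsets of $W$ with $|D_i|=X_i$. In the graph $G=G_s(n,m,P)$, distinct
vertices $v_i,v_j$ are adjacent if $|D_i\cap D_j|\ge s$. We let $m=m_n$ and $P=P_n$ depend on $n$, and
take limits as $m,n\to\infty$. Put
\[
\beta_n=\tbinom ms n^{-1},\qquad Z_i=\beta_n^{-1/2}\tbinom{X_i}{s}.
\]
We use the conditions of \cite{BJK}:

\smallskip
{\it (i) $Z_1$ converges in distribution to a random variable $Z$;}

{\it (ii-k) $z_k:=\E Z^k\in(0,\infty)$ and $\E Z_1^k\to z_k$.}
\smallskip

\noindent
Under (i) and (ii-1) the asymptotic degree distribution is mixed Poisson with parameter $z_1Z$, see
\cite{B}. These two conditions also force $\liminf\beta_n>0$, because every non-zero value of $Z_1$ is at
least $\beta_n^{-1/2}$. Up to passing to a subsequence, we therefore lose nothing by assuming throughout
that
\[
\beta_n\to\beta\in(0,\infty],
\]
where $\infty^{-1/2}=0$. For $\beta<\infty$, Theorem 1 of \cite{BJK} states that (i) and (ii-3) imply
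\begin{equation}\label{old}
r\to\frac{z_1\beta^{-1/2}}{z_1z_3-z_2^2+z_2}.
\end{equation}

Our results are expressed through the sample. Put $w_i=Z_i/\sqrt n$, and let
$w_{(1)}\ge w_{(2)}\ge\cdots$ be these numbers in decreasing order, followed by zeros. Define
\[
M_k=\frac1n\sum_iZ_i^k,\qquad S=M_1M_3-M_2^2+M_2,\qquad \Theta=\sum_iw_i^{2+1/s}.
\]
Let $p_{ij}=\PP(A_{ij}=1\,|\,X_i,X_j)$. For $i\ne j$ this is a hypergeometric tail probability, and it is
at most $w_iw_j$. The shortage of edges between hubs is measured by
\[
H=\sum_{i,j}w_iw_j(w_iw_j-A_{ij}),\qquad \Lambda=\sum_{i,j}w_iw_j(w_iw_j-p_{ij})\ge0,
\]
where the terms with $i=j$ are included. Note that $\Lambda$ depends on $X_1,\dots,X_n$ only.

We need a limiting version of $H$. Given $\zeta_1\ge\zeta_2\ge\dots\ge0$ with
$\sum\zeta_i^{2+1/s}<\infty$, let $I_{ij}=I_{ji}$, $i<j$, be independent indicators. Here $\PP(I_{ij}=1)$
is the probability that a Poisson variable with mean $(s!\,\zeta_i\zeta_j)^{1/s}$ is at least $s$. Put
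$I_{ii}=0$ and
\begin{equation}\label{calH}
{\cal H}=\lim_{k\to\infty}\sum_{i,j\le k}\zeta_i\zeta_j(\zeta_i\zeta_j-I_{ij}).
\end{equation}
The limit exists in mean square, see (\ref{Hmom}). For random $\zeta_i$ the construction is made
conditionally. We write $\Rightarrow$ for convergence in distribution.

\begin{tm}\label{T1}
Let $s\ge1$ be an integer. Assume that {\rm (i)} and {\rm (ii-1)} hold. Then
\begin{equation}\label{main}
S\,r(G)=z_1\beta^{-1/2}-H+o_P(1+\Lambda).
\end{equation}
Furthermore, the following statements hold.

{\rm (a)} We have $S\,r(G)\to z_1\beta^{-1/2}$ in probability if and only if $\Theta\to0$ in probability.

{\rm (b)} If $\Theta\to\infty$ in probability, then $\Lambda\to\infty$ in probability and
\[
r(G)=-(1+o_P(1))\frac{\Lambda}{z_1M_3}.
\]

{\rm (c)} Assume that $(\Theta,w_{(1)},w_{(2)},\dots)\Rightarrow(\Theta_*,\zeta_1,\zeta_2,\dots)$, where
$\Theta_*<\infty$ almost surely. Put $\chi=\Theta_*^2-(\sum_i\zeta_i^{2+1/s})^2$. Then, jointly with this
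convergence,
\begin{equation}\label{crit}
S\,r(G)\Rightarrow z_1\beta^{-1/2}-{\cal H}-\frac{s\,(s!)^{1/s}}{s+1}\,\chi-\II_{\{s=1\}}\sqrt{2\chi}\,{\cal N},
\end{equation}
where ${\cal N}$ is standard normal and independent of the other variables.
\end{tm}

{\it Remark 1.} We prove the theorem conditionally on the set sizes. For fixed sizes, every subsequence
has a further subsequence covered by (b) or (c), so the list of limit laws is complete. For
$\beta<\infty$, the condition in (a) reads $\sum_iX_i^{2s+1}=o_P(m^{s+1/2})$. Under it, $r(G)$ is positive
with high probability, whereas in case (b) it is negative. The theorem gives only the bound
$r(G)=o_P(1/S)$ when the right side of (\ref{crit}) vanishes, for instance when $\beta=\infty$ and
$\Theta\to0$. We do not pursue finer asymptotics in that case.

\medskip
The next theorem extends (\ref{old}) to both coefficients. We write $(x)_k=x(x-1)\cdots(x-k+1)$ and
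$\bd_k=\E(d_1)_k$. These are the factorial moments of the degree at finite $n$, and they may be unbounded.

\begin{tm}\label{T2}
Assume that {\rm (i)} and {\rm (ii-1)} hold. Then
\begin{equation}\label{add}
r(G)=\frac{z_1\beta^{-1/2}}{M_1M_3-M_2^2+M_2}+o_P(1),
\qquad
r=\frac{\beta^{-1/2}\,\bd_1^{5/2}}{\bd_3\bd_1-\bd_2^2+\bd_2\bd_1}+o(1).
\end{equation}
If, in addition, {\rm (ii-2)} holds and $\beta<\infty$, then the additive errors can be replaced by the
factors $1+o_P(1)$ and $1+o(1)$, respectively.
\end{tm}

In particular, under (ii-3) the coefficient $r(G)$ converges in probability to the limit in (\ref{old}),
for every $s$. If $\E Z^3=\infty$, both coefficients tend to zero, whether or not $\E Z^2$ is finite. Our
last theorem gives the rates for power laws.

\begin{tm}\label{T3}
Let $\beta<\infty$ and $X_i=\min\{X_i^*,m\}$, where the $X_i^*$ are independent with a fixed common
distribution. Assume that $Z=\beta^{-1/2}\binom{X_1^*}{s}$ satisfies $\PP(Z>x)=(\kappa+o(1))x^{-\gamma}$ as
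$x\to\infty$, with $\kappa>0$ and $1<\gamma\le3$. Put $\zeta_i=(\kappa/\Gamma_i)^{1/\gamma}$, where
$\Gamma_1<\Gamma_2<\cdots$ are the points of a unit rate Poisson process on $(0,\infty)$. Then
\begin{align*}
\gamma=3:&& (\ln n)\,r(G)&\Rightarrow\frac1{\kappa\sqrt\beta},& r&\asymp\frac1{\ln n};\\
2<\gamma<3:&& n^{3/\gamma-1}r(G)&\Rightarrow\frac1{\sqrt\beta\,\sum\zeta_i^3},& r&\asymp n^{\gamma-3};\\
\gamma=2:&& n^{1/2}r(G)&\Rightarrow\frac{z_1\beta^{-1/2}-{\cal H}}{z_1\sum\zeta_i^3},& -r&\asymp\frac{\ln^2n}{n};\\
1<\gamma<2:&& n^{1-1/\gamma}r(G)&\Rightarrow-\frac{(\sum\zeta_i^2)^2}{z_1\sum\zeta_i^3},& -r&\asymp n^{1-\gamma}.
\end{align*}
For $\gamma=2$ the limit takes each sign with positive probability.
\end{tm}

Here $a\asymp b$ means that $a/b$ lies between two positive constants for large $n$. The limit law for
$1<\gamma<2$ has the form found in \cite{HHLS} for the erased configuration and rank-1 models. For $\gamma<3$ we see
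that $r/r(G)\to0$ in probability whenever the limit of the rescaled $r(G)$ is non-zero. For $\gamma\le2$
the model coefficient is negative for all large $n$.

\medskip
{\it Example 1.} Let $s=1$ and $m=n$. Let $X_1=\lfloor n^{1/3}\rfloor$ with probability $n^{-1/2}$, and
$X_1=1$ otherwise. Then $z_1=1$, $\Theta_*=\chi=1$, all $\zeta_i$ vanish, and $S/\sqrt n\to1$ in
probability. By (\ref{crit}), $\sqrt n\,r(G)$ is asymptotically normal with mean $1/2$ and variance $2$.

\medskip
{\it Example 2.} Condition (ii-1) cannot be weakened to boundedness of $\E Z_1$. Let $s=1$ and $m=n$. Let
$X_1=m$ with probability $1/n$, and $X_1=1$ otherwise. Then (i) holds with $Z=1$, but $\E Z_1\to2$. The
number $k$ of sets equal to $W$ is asymptotically Poisson. Given $k\ge1$, the sums $\sum d_i$,
$\sum d_i^2$, $\sum d_i^3$ are asymptotic in probability to $(2k+1)n$, $kn^2$, $kn^3$, and
$\sum A_{ij}d_id_j=O_P(n^2)$. Hence $r(G)\to-k/(k+1)$, while the ratio in the first formula of (\ref{add})
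tends to zero.

\section{Proofs}

In Section 3.1 we fix the set sizes and prove auxiliary lemmas. The theorems are proved in Section 3.2.
By $c,C$ we denote positive constants that depend neither on $n$ nor on the vertices considered.

\subsection{Auxiliary lemmas}

Under (i) and (ii-1) the variables $Z_1$ are uniformly integrable. By the weak law of large numbers,
$n^{-1}\sum_i(Z_i-K)_+\to\E(Z-K)_+$ in probability for $K=0,1,\dots$. By Skorokhod's theorem we may assume
that these limits hold almost surely, together with any countable family of other limits, in probability
or in distribution, of functions of the sizes. It therefore suffices to prove Theorem \ref{T1} and the
first formula of (\ref{add}) for non-random sizes satisfying
\begin{equation}\label{D}
M_1\to z_1>0,\qquad \lim_{K\to\infty}\limsup_n\tau_K=0,\qquad
\text{where}\quad\tau_K=\frac1n\sum_iZ_i\II_{\{Z_i>K\}}.
\end{equation}
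The sizes are non-random, and (\ref{D}) is assumed, until we say otherwise.

Let $\ZZ=(Z_i)$, let $\one$ be the vector of ones, and let $\langle x\rangle=n^{-1}\sum_i x_i$. Products of
vectors inside $\langle\cdot\rangle$ are taken coordinatewise. Put $\psi(x)=\min\{1,x\}^{1/s}$, so that
$\psi(xy)\ge\psi(x)\psi(y)$. Introduce the matrices $Q,R,\bA,B^0,B$ with entries
\[
q_{ij}=w_iw_j,\quad R_{ij}=q_{ij}-p_{ij},\quad \bA_{ij}=A_{ij}-p_{ij},\quad
B^0_{ij}=q_{ij}\psi(q_{ij}),\quad B_{ij}=B^0_{ij}+q_{ii}\II_{\{i=j\}}.
\]
Thus $A=Q-R+\bA$, $n\Lambda=\ZZ^\top R\ZZ$ and $nH=\ZZ^\top(R-\bA)\ZZ$. Finally, put
\[
\lambda=(1+\Lambda)^{1/2},\qquad T=n\lambda^2,\qquad \sigma=n^{1/4}\lambda^{3/4},
\]
and note that $\sigma\to\infty$ and $n\sigma^4\le T^2$.

\begin{lem}\label{Lind}
If two sets of vertices share at most one vertex, then the subgraphs of $G$ that they induce are
independent. If $e$ is a bridge of a fixed connected multigraph $F$ on some of the vertices, then $A_e$ is
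independent of the family of the other indicators $A_f$, $f\in F$. In particular, the indicators of the
edges of a fixed forest are independent.
\end{lem}

An edge of multiplicity two or more is not counted as a bridge.

\begin{proof}
Suppose that the common vertex is $v_i$. The two subgraphs are conditionally independent given $D_i$. By
invariance under permutations of $W$, their conditional distributions do not depend on $D_i$. This proves
the first claim. For the second, apply the first at each endpoint of $e$.
\end{proof}

The indicators $A_{ij}$, $i<j$, are thus pairwise independent. For non-random vectors $x,y$ we obtain
\begin{equation}\label{bil}
\E\,x^\top\bA y=0,\qquad
\Var(x^\top\bA y)\le2\sum_{i,j}x_i^2y_j^2q_{ij}=2n\langle\ZZ x^2\rangle\langle\ZZ y^2\rangle.
\end{equation}

\begin{lem}\label{Lp}
Let $i,j,l$ be distinct, $X_i,X_j\ge s$, and $\nu_{ij}=(X_i-s)(X_j-s)/(m-s)$. Then
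\begin{gather}
c\min\{1,q_{ij}\}\le p_{ij}\le\min\{1,q_{ij}\},\qquad
R_{ij}=q_{ij}\Bigl(\frac{s}{s+1}\nu_{ij}+O(\nu_{ij}^2)\Bigr),\label{p1}\\
\nu_{ij}\le Cq_{ij}^{1/s},\qquad R_{ij}\le CB_{ij},\qquad
R_{ij}\ge cB_{ij}\ \text{ if }X_i,X_j>s,\label{p2}\\
\E A_{ij}A_{jl}A_{li}=\frac{Z_iZ_jZ_l}{n^2\sqrt{\beta_n}}\bigl(1+O(\psi(q_{ij}))\bigr)
+O\Bigl(\sum_{t=0}^{s-1}n^{t/s-3}(Z_iZ_jZ_l)^{2-t/s}\Bigr).\label{p3}
\end{gather}
\end{lem}

\begin{proof}
We drop the indices $i,j$. The expected number of $s$-subsets of $D_i\cap D_j$ is $q$. Given that a fixed
$s$-set lies in $D_i\cap D_j$, we have $|D_i\cap D_j|=s+N$, where $N$ is hypergeometric with
\[
\E N=\nu,\qquad \E(N)_t\le\nu^t,\qquad \PP(N=0)\le e^{-\nu}.
\]
Dividing the indicator $A_{ij}$ equally among the $s$-subsets of $D_i\cap D_j$, we obtain
\[
p=q\,\E\tbinom{s+N}{s}^{-1}.
\]
It follows that $\frac12(1-e^{-\nu})\le R/q\le\min\{1,\nu\}$. The expansion of $R$ follows too, since
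$\PP(N=1)=\nu+O(\nu^2)$ and $\PP(N\ge2)\le\nu^2$. Next, $q\asymp(X_iX_j/m)^s$ and $\nu\le X_iX_j/m$, while
$\nu\ge cX_iX_j/m$ if $X_i,X_j>s$. This gives (\ref{p2}). By Jensen's inequality and
$\E\binom{s+N}{s}=\sum_t\binom st\E\binom Nt\le(1+\nu)^s\le C(1+q)$, we have $p\ge cq/(1+q)$. This completes
the proof of (\ref{p1}).

The same argument applies to $D_i\cap D_j\cap D_l$, whose expected number of $s$-subsets is
$Z_iZ_jZ_l/(n^2\sqrt{\beta_n})$. The corresponding $N$ has mean at most $\nu$. So the first term of
(\ref{p3}) represents $\PP(|D_i\cap D_j\cap D_l|\ge s)$.

If the three vertices form a triangle and the triple intersection has size $t<s$, then there are four
disjoint sets of attributes: a $t$-set in the triple intersection, and an $(s-t)$-set in each pairwise
intersection. This has probability at most $m^{3s-2t}(X_iX_jX_l/m^3)^{2s-t}$. A triangle requires
$X_l\ge s$, so each of the three sizes satisfies $X^s\le C\sqrt{\beta_n}Z$. Since $m^s\ge n\beta_n$, the
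bound is at most $C\beta_n^{-t/(2s)}n^{t/s-3}(Z_iZ_jZ_l)^{2-t/s}$.
\end{proof}

For all $i,j$, including $i=j$, we consequently have
\begin{equation}\label{RB}
0\le R_{ij}\le CB_{ij},\qquad p_{ij}^2\le B_{ij}.
\end{equation}

\begin{lem}\label{Ldet}
{\rm (a)} We have $\max_iZ_i=o(n)$, $c\le M_2=o(n)$, $\lambda=o(n)$ and $S\asymp M_3$. If $M_3\to\infty$,
then $M_2^2=o(M_3)$ and $S=(z_1+o(1))M_3$.

{\rm (b)} We have $\ZZ^\top B\ZZ\le CT$, $M_3\le C\sigma^2$, $M_2=o(\sigma)$ and $\sigma^3=o(T)$. If
$\Theta\to\infty$, then $\Lambda\to\infty$.

{\rm (c)} We have $(B\one)_i=o(1)Z_i$ uniformly in $i$, and
\begin{equation}\label{cross}
M_2\,\ZZ^\top B\one+M_2^2\,\one^\top B\one=o(T).
\end{equation}
\end{lem}

\begin{proof}
(a) Put $\Delta=\max Z_i$. Then $\Delta\le K+n\tau_K$ for every $K$, so $\Delta=o(n)$. Also
$M_1^2\le M_2\le\Delta M_1$ and $\Lambda\le M_2^2$. By the Cauchy--Schwarz inequality,
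\begin{equation}\label{CS}
M_2\le KM_1+(\tau_KM_3)^{1/2}.
\end{equation}
This proves the claims for $M_3\to\infty$. If $M_3$ is bounded, use $S\ge M_2\ge c$. A subsequence argument
gives $S\asymp M_3$ in general.

(b) Put $U=\sum_iw_i^2\psi(w_i)$ and $I=\{i:X_i>s\}$. For $i\notin I$ we have $Z_i\le C$. Hence
$\sum_{i\notin I}w_i^2\le C$, and these indices contribute $o(1)$ to $U$. For $i,j\in I$, including $i=j$,
we have $R_{ij}\ge cB_{ij}\ge cw_iw_j\psi(w_i)\psi(w_j)$. Therefore
\[
\Lambda\ge c\Bigl(\sum_{i\in I}w_i^2\psi(w_i)\Bigr)^2,\qquad\text{and so}\qquad U\le C\lambda.
\]
In the sum $n^{-1}\ZZ^\top B\ZZ=\sum w_iw_jB_{ij}$, the pairs in $I\times I$ contribute at most
$C\Lambda$. The other pairs contribute at most $CU+o(1)$, because $w_i\le1$ for $i\notin I$ and large $n$.
Thus $\ZZ^\top B\ZZ\le CT$.

Separating the terms with $w_i\le1$ from the others, we get
\[
\sum_iw_i^3\le U+U^{3/2},\qquad \Theta\le U+U^{1+1/(2s)}.
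\]
The first inequality gives $M_3=\sqrt n\sum w_i^3\le C\sigma^2$, and then $M_2=o(\sigma)$ by (\ref{CS}). The
second shows that $\Theta\to\infty$ implies $\Lambda\to\infty$. Finally,
$\sigma^3/T=(\lambda/n)^{1/4}\to0$.

(c) The first claim follows from $(B\one)_i\le Z_i\bigl(M_1\psi(K\Delta/n)+\tau_K+\Delta/n\bigr)$. It implies
(\ref{cross}) when $M_2$ is bounded. Passing to subsequences, we may thus assume that $t:=M_2\to\infty$. The
diagonal matrix $B-B^0$ contributes $M_2M_3+M_2^3=O(\sigma^3)=o(T)$ to (\ref{cross}). We show that, uniformly
in $i$,
\begin{equation}\label{row}
t\,(B^0\one)_i=o(1)\,(B^0\ZZ)_i.
\end{equation}
Let $a=Z_i/n>0$. Then $(B^0\one)_i=Z_i\langle\ZZ\psi(a\ZZ)\rangle$ and $(B^0\ZZ)_i=Z_iJ_a$, where
$J_a=\langle\ZZ^2\psi(a\ZZ)\rangle$. The indices $j$ with $Z_j>t/(2M_1)$ carry at least half of $M_2$. Hence
$J_a\ge ct\psi(at)$. Fix $K,K'\ge1$ and split the indices according to $Z_j\le K$, $K<Z_j\le K't$ and
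$Z_j>K't$. This gives
\[
t\langle\ZZ\psi(a\ZZ)\rangle\le tM_1\psi(aK)+K'\tau_K\,t\psi(at)+J_a/K'.
\]
Here $\psi(aK)\le\max\{K\Delta/n,K/t\}^{1/s}\psi(at)=o(1)\psi(at)$. The right side is therefore at most
$J_a(o(1)+CK'\tau_K+1/K')$. Letting first $n$, then $K$, then $K'$ tend to infinity proves (\ref{row}).

By (\ref{row}) and (b), $t\ZZ^\top B^0\one=o(T)$. Applying (\ref{row}) once more gives
$t^2\one^\top B^0\one=o(t\one^\top B^0\ZZ)=o(T)$.
\end{proof}

Let $d=(d_i)$ and introduce the vectors
\[
\mu=\E d=M_1\ZZ-R\one,\qquad \xi=d-\mu=\bA\one,\qquad u=\mu-M_2\one.
\]
The centring by $M_2$ is chosen so that
\begin{equation}\label{Zu}
\ZZ^\top u=-\ZZ^\top R\one.
\end{equation}
We have $|u_i|\le C(Z_i+M_2)$, and $M_2M_k\le M_1M_{k+1}$ for $k\ge1$ by log-convexity of moments. Hence
\begin{equation}\label{um}
\langle\ZZ^k|u|^l\rangle\le CM_{k+l},\qquad k\ge1,\quad l=0,1,2.
\end{equation}

\begin{lem}\label{Lwalk}
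We have
\[
\xi^\top\xi=nM_1^2+o_P(n\lambda),\qquad u^\top\bA\xi=o_P(T),\qquad
\xi^\top\bA\xi=nM_1^2+nM_1^3\beta_n^{-1/2}+o_P(T).
\]
\end{lem}

\begin{proof}
For a walk $\pi$ in the complete graph, let $\bA_\pi$ be the product of the entries of $\bA$ along $\pi$.
Then $\xi^\top\xi$ and $\xi^\top\bA\xi$ are the sums of $\bA_\pi$ over all walks with two and three steps,
respectively. The form $u^\top\bA\xi$ is the sum over walks with two steps, weighted by the value of $u$ at
the starting vertex.

{\it Expectations.} By Lemma \ref{Lind}, only walks without bridges contribute. These are the walks $iji$,
$ijij$ and $ijli$. By (\ref{RB}), both $\E\bA_{ij}^2$ and $\E\bA_{ij}^3$ equal $q_{ij}+O(B_{ij})$. Since
$\one^\top B\one=o(n)$, the walks $iji$ and $ijij$ contribute $nM_1^2+o(n)$ to $\E\xi^\top\xi$ and
$\E\xi^\top\bA\xi$, respectively. By (\ref{Zu}) and (\ref{cross}),
\[
\E u^\top\bA\xi=M_1\ZZ^\top u+O(\ZZ^\top B\one+M_2\one^\top B\one)=o(T).
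\]
For triangles, pairwise independence gives
$\E\bA_{ij}\bA_{jl}\bA_{li}=\E A_{ij}A_{jl}A_{li}-p_{ij}p_{jl}p_{li}$. The subtracted terms sum to at most
$M_2^3=o(T)$. The first term of (\ref{p3}) sums to
\[
nM_1^3\beta_n^{-1/2}+O(M_2+\one^\top B\one)=nM_1^3\beta_n^{-1/2}+o(n).
\]
With $\theta=t/s<1$, each remaining term of (\ref{p3}) sums, by H\"older's inequality, to at most
$Cn^\theta M_{2-\theta}^3\le Cn^\theta(M_2^3)^{1-\theta}=o(T)$.

{\it Variances.} Let $F$ be the multigraph formed by the steps of two walks $\pi,\pi'$. By Lemma
\ref{Lind}, $\Cov(\bA_\pi,\bA_{\pi'})=0$ unless the walks share at least two vertices and $F$ has no bridge.
Call such pairs admissible. For an admissible pair and any spanning tree ${\cal T}$ of $F$,
\begin{equation}\label{tree}
|\Cov(\bA_\pi,\bA_{\pi'})|\le C\prod_{e\in{\cal T}}q_e.
\end{equation}
Indeed, $|\bA_e|\le1$ and $\E|\bA_e|\le2q_e$, and the edges of a forest are independent. To bound
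$\E\bA_\pi\bA_{\pi'}$ we keep only the edges of ${\cal T}$. To bound $\E\bA_\pi\,\E\bA_{\pi'}$ we assign each
edge of ${\cal T}$ to one walk containing it.

There are finitely many shapes of pairs. Fix a shape with $k$ vertices and sum (\ref{tree}) over the labels.
By (\ref{um}), the result is at most $Cn\prod_xM_{e_x}$. Here $e_x$ is the degree of the vertex $x$ in
${\cal T}$, increased by the number of weights $u$ placed at $x$. We shall choose ${\cal T}$ so that all
$e_x\le3$. By Lemma \ref{Ldet}(b), the contribution of the shape is then
\[
O\bigl(n\sigma^{\sum_x(e_x-1)}\bigr),
\]
and $O$ can be replaced by $o$ if some $e_x$ equals $2$. The exponent is $k-2$ without weights and $k$ with
weights. Every vertex of $F$ has degree at least two, so $k$ does not exceed the number of edges of $F$.

For $\xi^\top\xi$ we have $k\le4$, and any tree will do. The variance is $O(n\sigma^2)=o(n^2\lambda^2)$.

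For $\xi^\top\bA\xi$ we have $k\le6$. If $k=6$, then $F$ is a cycle, and a spanning path gives
$o(n\sigma^4)$. If $k=5$, then the simple graph underlying $F$ is not a star, since a star without bridges
would need eight edges. So $F$ has a spanning tree with degrees at most three. This is automatic for
$k\le4$, and the cases $k\le5$ give $O(n\sigma^3)$. The variance is $o(n\sigma^4)=o(T^2)$.

For $u^\top\bA\xi$, the multigraph $F$ is a $4$-cycle, a triangle with one doubled edge, a doubled path with
two edges, or a quadruple edge. In the first two cases take a spanning path that begins at the starting
vertex of $\pi$. Then all $e_x\le3$, and for the $4$-cycle some $e_x$ equals $2$. In the third case,
admissibility forces both walks to run from one end of the path to the other, so again all $e_x\le3$. This
also holds in the last case. The variance is $o(n\sigma^4)+O(n\sigma^3)=o(T^2)$.

Chebyshev's inequality completes the proof.
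\end{proof}

\begin{lem}\label{Ldeg}
For $k=1,2,3$ we have $n^{-1}\sum_i(d_i)_k=(1+o_P(1))M_1^kM_k$.
\end{lem}

\begin{proof}
Each $d_i$ is a sum of independent indicators. By (\ref{RB}) and Lemma \ref{Ldet}(c),
$\mu_i=(1+o(1))M_1Z_i$ and $\sum_jp_{ij}^2=o(1)Z_i$, uniformly in $i$. For $k=2,3$ we have
$0\le\mu_i^k-\E(d_i)_k\le3\mu_i^{k-2}\sum_jp_{ij}^2$ and $M_{k-1}\le CM_k$. So the expectations have the
stated asymptotics.

Fix $K\ge1$. If $Z_i>K$, Rosenthal's inequality gives
\[
\E|(d_i)_k-\E(d_i)_k|\le CZ_i^{k-1/2}\le CK^{-1/2}Z_i^k.
\]
These vertices therefore contribute at most $CK^{-1/2}nM_k$ to the mean absolute deviation of the sum.

Now let $Z_i,Z_j\le K$ and $i\ne j$. Given $D_i,D_j$, the pairs $(A_{il},A_{jl})$, $l\ne i,j$, are
independent, and their marginal success probabilities are $p_{il}$ and $p_{jl}$. The total variation
distance between the conditional law of such a pair and the product of its marginals equals
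$2|\E(A_{il}A_{jl}|D_i,D_j)-p_{il}p_{jl}|$. Its expectation is at most $4p_{il}p_{jl}$. Hence the law of
$(d_i-A_{ij},d_j-A_{ij})$ is within $4K^2M_2/n=o(1)$ of the product of its marginals. Moreover
$p_{ij}\le K^2/n$, and all moments of $d_i,d_j$ are bounded. Thus $\Cov((d_i)_k,(d_j)_k)=o(1)$ uniformly.
The sum over the vertices with $Z_i\le K$ therefore differs from its mean by $o_P(n)$. Since $M_k\ge c$, it
remains to let $K\to\infty$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{T1}]
{\it Proof of (\ref{main}).} Let $N_*$ and $V_*$ be the numerator and the denominator in (\ref{def}), and let
$L=\sum d_i$. Lemma \ref{Ldeg} gives $L=nM_1^2(1+o_P(1))$. Using also $M_2^2\le M_1M_3$ and $S\asymp M_3$,
we obtain
\begin{equation}\label{den}
\frac{V_*}{n}=M_1^3M_3+3M_1^2M_2+M_1^2-M_1^2(M_2+1)^2+o_P(M_3)=M_1^2S\,(1+o_P(1)).
\end{equation}
A covariance does not change under a shift. So, with $f=d-M_2\one=u+\xi$,
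\begin{equation}\label{dec}
N_*=f^\top Af-\frac{(d^\top f)^2}{L}
=\frac{(\ZZ^\top f)^2}{n}-f^\top Rf+f^\top\bA f-\frac{(d^\top f)^2}{L}.
\end{equation}

We begin with the first and the last term. We have $\ZZ^\top R\one\le nM_1M_2$ and
$\one^\top R\one\le nM_1^2$. Multiplying these bounds by the corresponding bounds in (\ref{cross}), we get
\[
(\ZZ^\top R\one)^2=o(nT),\qquad (M_2\one^\top R\one)^2=o(nT).
\]
Since $nT=(n\lambda)^2$, it follows from (\ref{Zu}) that $\ZZ^\top u=o(n\lambda)$ and
$\mu^\top u=M_1\ZZ^\top u-(R\one)^\top u=o(n\lambda)$. By (\ref{bil}) and (\ref{um}), each of
$\ZZ^\top\xi$, $\mu^\top\xi$ and $u^\top\xi$ is $O_P(\sqrt n\,\sigma)=o_P(n\lambda)$. Together with Lemma
\ref{Lwalk}, this gives $\ZZ^\top f=o_P(n\lambda)$ and $d^\top f=nM_1^2+o_P(n\lambda)$. Hence
\begin{equation}\label{t14}
\frac{(\ZZ^\top f)^2}{n}=o_P(T),\qquad \frac{(d^\top f)^2}{L}=nM_1^2+o_P(T).
\end{equation}

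For the other two terms write $u=M_1\ZZ-g$, where $g=R\one+M_2\one$. By Lemma \ref{Ldet}(c),
$0\le g_i\le o(1)Z_i+M_2$. Fix $0<\varepsilon<1$. For large $n$ and all $i$,
\[
\bigl(\E(f_i-M_1Z_i)^2\bigr)^{1/2}\le(M_1Z_i)^{1/2}+g_i\le\varepsilon Z_i+C_\varepsilon M_2.
\]
The Cauchy--Schwarz inequality now gives
\[
\E|f^\top Rf-M_1^2\ZZ^\top R\ZZ|\le C\varepsilon\,\ZZ^\top R\ZZ
+C_\varepsilon\bigl(M_2\ZZ^\top R\one+M_2^2\one^\top R\one\bigr)\le C\varepsilon T+o(T).
\]
As $\varepsilon$ is arbitrary,
\begin{equation}\label{t2}
f^\top Rf=M_1^2\ZZ^\top R\ZZ+o_P(T).
\end{equation}
Next, $\langle\ZZ g^2\rangle\le o(M_3)+CM_2^2=o(\sigma^2)$ and $\sqrt n\,\sigma^2\le T$. So (\ref{bil}) gives
$u^\top\bA u=M_1^2\ZZ^\top\bA\ZZ+o_P(T)$. Lemma \ref{Lwalk} then yields
\begin{equation}\label{t3}
f^\top\bA f=M_1^2\ZZ^\top\bA\ZZ+nM_1^2+nM_1^3\beta_n^{-1/2}+o_P(T).
\end{equation}
Substituting (\ref{t14})--(\ref{t3}) in (\ref{dec}), we obtain
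\[
N_*=nM_1^2\bigl(M_1\beta_n^{-1/2}-H+o_P(1+\Lambda)\bigr).
\]
By (\ref{bil}) and Lemma \ref{Ldet}(b),
\begin{equation}\label{varH}
\E H=\Lambda,\qquad \Var H\le2M_3^2/n\le C\lambda^3.
\end{equation}
In particular $H=O_P(1+\Lambda)$, and division by (\ref{den}) proves (\ref{main}).

\medskip
{\it Proof of (b).} By Lemma \ref{Ldet}(b), $\Lambda\to\infty$, so $H/\Lambda\to1$ in probability by
(\ref{varH}). Since $\Lambda\le M_2^2\le M_1M_3$, we also have $M_3\to\infty$ and $S=(z_1+o(1))M_3$. The claim
follows from (\ref{main}).

\medskip
{\it Proof of (c).} Label the vertices so that $w_1\ge w_2\ge\cdots$. The limits $\Theta_*$ and $\zeta_i$ are
now non-random, and $\sum\zeta_i^{2+1/s}\le\Theta_*$ by Fatou's lemma. By (\ref{RB}),
$\Lambda\le C(\Theta^2+\sum w_i^4)=O(1)$. So it suffices to find the limit law of $H$.

Let $H_k$ be the part of the sum defining $H$ in which $i,j\le k$. We first keep $k$ fixed. Indices with
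$\zeta_i=0$ make no contribution in the limit. For the other indices
$X_i/\sqrt m\to(\sqrt{s!}\,\zeta_i)^{1/s}$. Expose their sets one at a time. The probability that some
attribute lies in three of them is $O(m^{-1/2})$. Before $D_j$ is exposed, the attributes belonging to
exactly one earlier set form disjoint blocks of sizes $X_i-O_P(1)$. The numbers of points of $D_j$ in these
blocks are multivariate hypergeometric, and so they are asymptotically independent Poisson variables. Thus
the $|D_i\cap D_j|$ converge jointly to independent Poisson variables with means
$(s!\,\zeta_i\zeta_j)^{1/s}$. Consequently, $H_k$ converges in distribution to the $k$th partial sum in
(\ref{calH}).

Passing to the limit in (\ref{p2}) gives
$0\le\zeta_i\zeta_j-\E I_{ij}\le C(\zeta_i\zeta_j)^{1+1/s}$ for $i\ne j$. The means and the variances of the
terms in (\ref{calH}) are therefore summable. The limit exists in mean square, and
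\begin{equation}\label{Hmom}
\sum_i\zeta_i^4\le\E{\cal H}\le\sum_i\zeta_i^4+C\Bigl(\sum_i\zeta_i^{2+1/s}\Bigr)^2,\qquad
\Var{\cal H}\le2\Bigl(\sum_i\zeta_i^3\Bigr)^2.
\end{equation}
Choose $k=k_n\to\infty$ so slowly that $H_k\Rightarrow{\cal H}$ and
$\sum_{i\le k}w_i^{2+1/s}\to\sum_i\zeta_i^{2+1/s}$. Then $w_{k+1}\to0$, since $\Theta$ is bounded. Put
$H'=H-H_k$.

The diagonal terms of $H'$ sum to $o(1)$. In its other terms $q_{ij}\to0$ uniformly. By (\ref{p1}) and
(\ref{p2}),
\[
\E H'=\Bigl(\frac{s}{s+1}+o(1)\Bigr)\sum_{i\ne j,\ \max\{i,j\}>k}y_iy_j+o(1),\qquad
y_i=\frac{w_i^2(X_i-s)}{\sqrt{m-s}}.
\]
We claim that $\sum_i|y_i-(s!)^{1/(2s)}w_i^{2+1/s}|\to0$. For $X_i>K$ the ratio of the two terms is
$1+O(K^{-1})+o(1)$. The indices with $X_i\le K$ contribute $o(1)$, because the sum of $w_i^2$ over them is
bounded. Letting $K\to\infty$ proves the claim. Hence
\[
\E H'\to\frac{s\,(s!)^{1/s}}{s+1}\chi,\qquad
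\Var H'=(4+o(1))\sum_{j>k}\sum_{i<j}w_i^3w_j^3\to2\chi\,\II_{\{s=1\}}.
\]
For $s\ge2$ we have used $\sum_{j>k}w_j^3\le w_{k+1}^{1-1/s}\Theta\to0$. This proves (c) for $s\ge2$, and also
when $\chi=0$.

Let $s=1$ and $\chi>0$. We have $\E H'-H'=\sum_{j>k}\eta_j$, where $\eta_j=2w_j\sum_{i<j}w_i\bA_{ij}$ are
martingale differences for the filtration generated by $D_1,D_2,\dots$. By the martingale central limit
theorem \cite{M}, such a sum is asymptotically normal with mean $0$ and variance $2\chi$ provided that
\begin{equation}\label{mclt}
\E\max_{j>k}\eta_j^2\to0,\qquad \sum_{j>k}\eta_j^2\to2\chi\quad\text{in probability}.
\end{equation}
The terms of $\eta_j$ are independent, so
\[
\E\eta_j^4\le Cw_j^4\Bigl(\sum_iw_i^4q_{ij}+\bigl(\sum_iw_i^2q_{ij}\bigr)^2\Bigr)\le Cw_j^5.
\]
Thus $\sum_{j>k}\E\eta_j^4\to0$, which gives the first condition.

For the second condition, we already know that $\E\sum\eta_j^2=\Var H'\to2\chi$. It remains to bound
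$\Cov(\eta_j^2,\eta_l^2)$ for $k<j<l$. Expand the squares into walks $(a,j,b)$ and $(a',l,b')$, where $a,b<j$
and $a',b'<l$. The coefficient of a pair of walks is $16\prod_xw_x^{\deg_F(x)}$, with $F$ as in the proof of
Lemma \ref{Lwalk}. The vertex $l$ is not on the first walk, so an admissible pair has $a'\ne b'$. Apply
(\ref{tree}) with a tree containing the edges $a'l$ and $lb'$. Each $w_x$ then appears with exponent at least
$3$, and $w_l$ appears with exponent $4$. Since $\sum w_i^3=\Theta$ is bounded, the covariances sum to
$O(w_{k+1})=o(1)$. This proves (\ref{mclt}).

The martingale property and (\ref{mclt}) persist if we condition on an event that is determined by
$D_1,\dots,D_k$ and has probability bounded away from zero. Hence $H'$ is asymptotically independent of
$H_k$, and (\ref{crit}) follows.

\medskip
{\it Proof of (a).} If $\Theta\to0$, apply (c) with $\Theta_*=0$. Otherwise there is a subsequence along which
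either $\Theta\to\infty$, or the assumption of (c) holds with $\Theta_*>0$. In the first case
$S\,r(G)\to-\infty$ in probability. In the second case $\zeta_1>0$ or $\chi>0$. By (\ref{Hmom}), the limit in
(\ref{crit}) then has mean strictly less than $z_1\beta^{-1/2}$, so it is not this constant.

To transfer the necessity to random sizes, include the conditional probabilities of the events
$\{|S\,r(G)-z_1\beta^{-1/2}|>1/j\}$, $j\ge1$, among the functions that converge almost surely in the reduction
to (\ref{D}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
For the first formula we keep the sizes fixed and pass to subsequences. If $M_3$ is bounded, then
$\Theta=n^{-1/(2s)}M_{2+1/s}\to0$, and Theorem \ref{T1}(a) applies. If $M_3\to\infty$, then
$1+\Lambda\le1+M_2^2=o(S)$. By (\ref{main}) and (\ref{varH}), both $r(G)$ and $1/S$ then tend to zero.

From now on the sizes are random. Under (ii-2) the variables $Z_1^2$ are uniformly integrable. Hence
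$w_{(1)}=o_P(1)$ and $\Theta\le M_2w_{(1)}^{1/s}=o_P(1)$. Theorem \ref{T1}(a) gives the claim on the relative
error for $r(G)$.

We turn to $r$. Put $\tilde Z_i=\min\{Z_i,n\}$ and $\bar\mu_1=n\E(p_{12}|X_1)$, and define $\bar\mu_2$ in the
same way. Lemma \ref{Lp} and the uniform integrability of $Z_2$ give
\begin{equation}\label{mubar}
c\tilde Z_1\le\bar\mu_1\le\min\{n,Z_1\E Z_2\},\qquad np_{12}\le(1+\tilde Z_1)(1+\tilde Z_2).
\end{equation}
They also give $\bar\mu_1=(z_1+o(1))Z_1$ uniformly on $\{Z_1\le n/\ln n\}$. By Lemma \ref{Lind},
$\bd_k=(n-1)_kn^{-k}\E\bar\mu_1^k$. In particular, $\bd_1\to z_1^2$.

Given $v_1\sim v_2$, the variable $d_1-1$ has mean $\bd_2/\bd_1$ and second moment $(\bd_3+\bd_2)/\bd_1$. To
evaluate the covariance, split $(d_1-1)(d_2-1)$ into triangles and paths, as in \cite{BJK}. We obtain
\begin{equation}\label{ann}
r=\frac{\varkappa\,\bd_1^2}{\bd_3\bd_1-\bd_2^2+\bd_2\bd_1},\qquad
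\varkappa=h+(z_1^{-2}+o(1))J-\Bigl(\frac{\bd_2}{\bd_1}\Bigr)^2,
\end{equation}
where
\[
J=n\E p_{12}\bar\mu_1\bar\mu_2,\qquad
h=(n-2)\frac{\E A_{12}A_{23}A_{31}}{\E A_{12}}\le\frac{\bd_2}{\bd_1}.
\]

Suppose first that the variables $\tilde Z_1^2$ are uniformly integrable. This holds under (ii-2), and also
when $\E\tilde Z_1^3$ is bounded. By Lemma \ref{Lp}, the differences
\[
np_{12}-Z_1Z_2,\qquad n^2\E(A_{12}A_{23}A_{31}|X_1,X_2,X_3)-\beta^{-1/2}Z_1Z_2Z_3
\]
tend to zero in probability. The conditional triangle probability is at most $p_{12}p_{13}$. So
(\ref{mubar}) provides the uniform integrability needed to conclude that
\[
J\to z_1^2z_2^2,\qquad \bd_2\to z_1^2z_2,\qquad h\to z_1\beta^{-1/2}.
\]
Hence $\varkappa=\beta^{-1/2}\bd_1^{1/2}+o(1)$. By the Cauchy--Schwarz inequality, the denominator in
(\ref{ann}) is at least $\bd_2\bd_1-o(1)\ge c$. Both claims about $r$ follow in this case.

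Suppose next that $\E\tilde Z_1^3\to\infty$. As in (\ref{CS}), we have $(\E\tilde Z_1^2)^2=o(\E\tilde Z_1^3)$.
By (\ref{mubar}), $\varkappa=O((\E\tilde Z_1^2)^2)$, and the denominator in (\ref{ann}) is of order
$\E\tilde Z_1^3$. Thus $r$ and the ratio in the second formula of (\ref{add}) both tend to zero. Every
subsequence has a further subsequence of one of these two types.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Conditions (i) and (ii-1) hold, and (ii-2) holds for $\gamma>2$. With probability tending to one, no $X_i^*$
exceeds $m$. We use the classical fact \cite{LWZ} that the decreasingly ordered $n^{-1/\gamma}Z_i$ converge in
distribution to the $\zeta_i$, jointly with
\begin{equation}\label{lwz}
n^{-a/\gamma}\sum_iZ_i^a\Rightarrow\sum_i\zeta_i^a
\end{equation}
for any finite set of exponents $a>\gamma$. For $\gamma=3$, the weak law of large numbers with truncation gives
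$M_3/\ln n\to\kappa$ in probability. In all cases $M_3\to\infty$ in probability, so $S=(z_1+o_P(1))M_3$.

For $\gamma>2$ the limits of $r(G)$ now follow from Theorem \ref{T2}. For $\gamma=2$, Theorem \ref{T1}(c) applies
with $\chi=0$, and $M_3/\sqrt n\Rightarrow\sum\zeta_i^3$. For $\gamma<2$ we have $\Theta\to\infty$ in
probability. Choose $a\in(\gamma,2)$ and use $p_{ij}\le q_{ij}^{a-1}$. By (\ref{lwz}),
\[
0\le M_2^2-\Lambda\le\Bigl(\sum_iw_i^a\Bigr)^2=O_P\bigl(n^{a(2/\gamma-1)}\bigr)=o_P(M_2^2).
\]
The limit follows from Theorem \ref{T1}(b) and (\ref{lwz}).

Let $\gamma=2$. For all $\varepsilon,K>0$, the events
\[
\Bigl\{\sum_i\zeta_i^{2+1/s}<\varepsilon\Bigr\}\qquad\text{and}\qquad
\Bigl\{\zeta_1>K,\ \sum_{i\ge2}\zeta_i^3<1\Bigr\}
\]
have positive probability. Take $\varepsilon$ small and $K$ large. By (\ref{Hmom}) and Chebyshev's inequality,
${\cal H}<z_1\beta^{-1/2}$ has conditional probability at least $1/2$ on the first event, and so does
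${\cal H}>z_1\beta^{-1/2}$ on the second. Thus both signs occur.

It remains to find the order of $r$. The denominator in (\ref{ann}) is of order $\E\tilde Z_1^3$. This is of
order $\ln n$ for $\gamma=3$ and $n^{3-\gamma}$ for $\gamma<3$. For $\gamma>2$ we have
$\varkappa\to z_1\beta^{-1/2}$, as required. For $\gamma\le2$ we use $Z_1\le Cn$ and the bound
\[
z_1^{-2}J\le(1+o(1))\,\E\bigl(Z_1Z_2\min\{n,Z_1Z_2\}\bigr),
\]
which follows from (\ref{mubar}).

If $\gamma<2$, the inequality $\min\{n,x\}\le n^{2-\gamma}x^{\gamma-1}$ gives $J=O(n^{2-\gamma}\ln^2n)$. Since
$\bd_2\asymp n^{2-\gamma}$, we obtain $-\varkappa\asymp n^{4-2\gamma}$.

If $\gamma=2$, then $\E Z_1^2=(2\kappa+o(1))\ln n$. The range $Z_1>n/\ln n$ contributes $O(\ln\ln n)$ to this
moment, so $\bd_2/\bd_1=(2\kappa+o(1))\ln n$. The range $Z_1>n^{2/3}$ contributes asymptotically one third of
it. Bound $\min\{n,Z_1Z_2\}$ by $n$ when $Z_1,Z_2>n^{2/3}$, which contributes $O(n^{-1/3})$, and by $Z_1Z_2$
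otherwise. This gives
\[
z_1^{-2}J\le\Bigl(\frac89+o(1)\Bigr)(2\kappa\ln n)^2.
\]
Since $h=O(\ln n)$, we conclude that $-\varkappa\asymp\ln^2n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} M. Bloznelis, Degree and clustering coefficient in sparse random intersection graphs,
{\it Ann. Appl. Probab.} 23 (2013), 1254--1289.

\bibitem{BJK} M. Bloznelis, J. Jaworski and V. Kurauskas, Assortativity and clustering of sparse random
intersection graphs, {\it Electron. J. Probab.} 18 (2013), no.~38, 1--24. Theorem numbers refer to
arXiv:1209.4675.

\bibitem{BKL} M. Bloznelis, J. Karjalainen and L. Leskel\"a, Assortativity and bidegree distributions on
Bernoulli random graph superpositions, {\it Probab. Engrg. Inform. Sci.} 36 (2022), 1188--1213.

\bibitem{BK} M. Bloznelis and V. Kurauskas, Clustering coefficient of random intersection graphs with infinite
degree variance, arXiv:1602.08938.

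\bibitem{GJ} E. Godehardt and J. Jaworski, Two models of random intersection graphs for classification, in
{\it Exploratory Data Analysis in Empirical Research}, Springer, 2003, 67--81.

\bibitem{HHLS} R. van der Hofstad, P. van der Hoorn, N. Litvak and C. Stegehuis, Limit theorems for
assortativity and clustering in null models for scale-free networks, {\it Adv. Appl. Probab.} 52 (2020),
1035--1084.

\bibitem{KSS} M. Karo\'nski, E. R. Scheinerman and K. B. Singer-Cohen, On random intersection graphs: the
subgraph problem, {\it Combin. Probab. Comput.} 8 (1999), 131--159.

\bibitem{KSBL} M. Kaufmann, U. Schaller, T. Bl\"asius and J. Lengler, Assortativity in geometric and scale-free
networks, arXiv:2508.04608.

\bibitem{K} V. Kurauskas, On local weak limit and subgraph counts for sparse random graphs,
{\it J. Appl. Probab.} 59 (2022), 755--776.

\bibitem{LWZ} R. LePage, M. Woodroofe and J. Zinn, Convergence to a stable distribution via order statistics,
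{\it Ann. Probab.} 9 (1981), 624--632.

\bibitem{LH} N. Litvak and R. van der Hofstad, Uncovering disassortativity in large scale-free networks,
{\it Phys. Rev. E} 87 (2013), 022801.

\bibitem{M} D. L. McLeish, Dependent central limit theorems and invariance principles, {\it Ann. Probab.} 2
(1974), 620--628.

\bibitem{N} M. E. J. Newman, Assortative mixing in networks, {\it Phys. Rev. Lett.} 89 (2002), 208701.

\bibitem{PH} A.-E. Patularu and P. van der Hoorn, Limiting behavior of degree-degree metrics under local
convergence in probability, arXiv:2602.17289.

\end{thebibliography}

\end{document}
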